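\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\renewcommand{\O}{\mathcal O}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathscr L}
\newcommand{\I}{\mathscr I}
\newcommand{\F}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\N}{\mathscr N}
\newcommand{\M}{\mathcal M}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{ex}[thm]{Example}

\title{Secant Flips and Thaddeus' Formula for Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
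We count the hypersurfaces of degree $b$ having multiplicity $a$ along a smooth projective surface embedded by the $d$-th power of a very ample line bundle. The answer is an alternating sum of Euler characteristics on Hilbert schemes of points, and extends a formula of M.~Thaddeus for curves. It holds for all $a$ and $b$ with $b\leq\gamma d(b-a)$, where $\gamma<1/2$ is arbitrary and $d$ is large independently of $a$ and $b$. The proof gives a vanishing theorem for all nef line bundles on the secant flips of an arbitrary surface. For the first flip we obtain similar results in every dimension.
\end{abstract}

\noindent{\bf Keywords:} secant varieties, flips, vanishing theorems, Hilbert schemes

\section{Introduction}

Let $X\subset\P^n$ be a smooth projective variety, embedded by the complete linear system of $L=A^d$ with $A$ very ample. The forms of degree $b$ with multiplicity at least $a$ along $X$ make up the space $H^0(\P^n,\I_X^a(b))$. Such a form vanishes on the secant lines of $X$ if $b<2a$, on the $3$-secant planes if $2b<3a$, and so on. As $b/a$ decreases toward $1$ the secant varieties enter the base locus one after another, and Riemann--Roch on $\P^n$ no longer gives the dimension.

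For curves the dimension was found by Thaddeus \cite[7.8]{Th1}, who flipped the secant varieties in turn and deduced the rank two Verlinde formula. Vermeire \cite{V1} constructed the first flip in arbitrary dimension. He set two goals for the construction: vanishing theorems for the sheaves $\I_X^a(b)$, and an extension of Thaddeus' computation beyond curves.

We carry out both for all smooth surfaces. Put $m=b-a$ and fix $0<\gamma<1/2$. Our main result, Theorem~\ref{main}, says that for $d\gg0$ and for {\em all} $b>a\geq0$ with $b\leq\gamma dm$,
\[
h^0(\P^n,\I_X^a(b))=\sum_{k\geq0}(-1)^k\,
\chi\Big(\H^kX,\ \N_k^{\,m}\otimes\det U_k\otimes S^{\,b-k(m+1)}(U_k\oplus W_k)\Big).
\]
Here $\N_k$, $U_k$ and $W_k$ are explicit bundles on the Hilbert scheme of $k$ points (Definition~\ref{bundles}). The same theorem shows that nef line bundles have no higher cohomology on the flipped spaces $M_k$ with $k+1\leq\gamma d$. Theorem~\ref{anydim} treats Vermeire's flip in arbitrary dimension. In Corollary~\ref{hone} we also obtain the higher cohomology of $\I_X^a(b)$.

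Further secant flips have been constructed by Vermeire \cite{V2}, and through Bridgeland stability by Arcara--Bertram \cite{AB} and Aravena \cite{Ar} for K3 surfaces and by Martinez \cite{Ma} for Veronese surfaces. The singularities and equations of the secant varieties of surfaces are studied in \cite{CLPS} and \cite{AP}. Flips compute only Euler characteristics, however, and a vanishing theorem is needed to pass to dimensions. For curves this comes from the positivity of the anticanonical class, or from log canonical divisors \cite{Th1}, \cite{Be}, \cite{V3}. We do not use any such positivity, and so $X$ may be of general type.

In Section~\ref{secmaster} we compactify $H^0(L)^*$ by the graphs of catalecticant matrices. The flipped spaces are quotients of this compactification by $\C^*$. Theorem~\ref{smooth} describes a smooth open subset whose fixed loci are the Hilbert schemes. We know very little about the complement of that subset. Section~\ref{secproducts} shows that the orbits of the translation group in the complement are large. In Section~\ref{secvanishing} this is enough to prove that the complement contributes nothing to cohomology in the degrees that concern us.

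\medskip
\noindent{\bf Notation:} We work over $\C$, and $\P(V)$ is the space of one-dimensional quotients of $V$. Throughout, $X$ is smooth, irreducible and projective of dimension $r\geq1$. We write $R=\bigoplus R_j$ with $R_j=H^0(X,A^j)$, and $V=R_d$, $\P^n=\P(V)$. Regularity of sheaves on $X$ refers to $A$. The Hilbert scheme $\H^kX$ is smooth and irreducible of dimension $rk$ if $r\leq2$ or $k\leq2$ \cite{Fo}. The tautological bundle on $\H^kX$ of a line bundle $B$ is $B^{[k]}$. Negative symmetric powers are zero. The phrase ``$d\gg0$'' never involves $a$ or $b$.

\section{A Compactification of $V^*$}\label{secmaster}

\begin{hyp}\label{hyp}
Fix $c\geq1$ such that the ideal sheaf of $X$ in $\P(R_1)$ is $c$-regular. Put
\[
e=\lfloor d/2\rfloor,\qquad s=e-(r+1)c,\qquad J=\{s,s+1,\ldots,d-s\},
\]
and assume $s\geq c$. Let $\kappa$ be an integer with $1\leq\kappa\leq s$, and assume that $r\leq2$ or $\kappa\leq2$.
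\end{hyp}

Thus $\O_X$ is $c$-regular, and $S^jR_1\to R_j$ is onto for $j\geq c$. A scheme of length $k$ in projective space is $k$-regular. Hence if $Z\subset X$ has length at most $\kappa$, its ideal sheaf $\I_Z\subset\O_X$ is $s$-regular. We begin with two lemmas that will compute a tangent space.

\begin{lemma}\label{balanced}
Let $\F$ be an $s$-regular sheaf on $X$, locally free off a finite set, and let $F_j=H^0(\F(jA))$. Then $\F\otimes\F\otimes L$ has no higher cohomology, and $F_s\otimes F_{d-s}\to H^0(\F\otimes\F\otimes L)$ is onto. Suppose that $\beta_j:F_j\times F_{d-j}\to\C$, $j\in J$, are bilinear forms with
\begin{equation}\label{bal}
\beta_{j+t}(\rho f,g)=\beta_j(f,\rho g)\qquad(\rho\in R_t;\ j,\,j+t\in J).
\end{equation}
Then all the $\beta_j$ are induced by one linear form on $H^0(\F\otimes\F\otimes L)$.
\end{lemma}

\begin{proof}
If $\G$ is $t$-regular, the kernel of $H^0(\G(tA))\otimes\O_X(-tA)\to\G$ is $(t+c)$-regular. So $\F$ has a resolution $P_\bullet$ in which $P_0=F_s\otimes\O_X(-sA)$ and $P_i$ is a sum of copies of $\O_X(-(s+ic)A)$. Put $Q_i=P_i\otimes\F\otimes L$. For $i\leq r+1$ we have $d-s-ic\geq s$, so $Q_i$ has no higher cohomology. The homology of $Q_\bullet$ in positive degrees has finite support. The hypercohomology spectral sequences of $Q_{r+1}\to\cdots\to Q_0$ now give the vanishing and an exact sequence
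\[
H^0(Q_1)\to F_s\otimes F_{d-s}\to H^0(\F\otimes\F\otimes L)\to0.
\]
The image of the first map is spanned by tensors $\sum f_i\otimes\rho_ig$ with $\rho_i\in R_c$ and $\sum\rho_if_i=0$. By (\ref{bal}), $\beta_s$ kills them, so it descends to a linear form. This form induces every $\beta_j$, by (\ref{bal}) and the equality $F_j=R_{j-s}F_s$.
\end{proof}

For a finite scheme $Z$, let $\omega_Z=\mathrm{Hom}_\C(\O_Z,\C)$. Let $\I$ be the ideal of the universal subscheme of $X\times\H^kX$, let $\omega$ be the relative dualizing sheaf of that subscheme, and let $\pi$ be the projection to $\H^kX$.

\begin{lemma}\label{lengths}
Let $k\leq\kappa$. Then $S^2\I$ is flat over $\H^kX$, and for $Z\in\H^kX$,
\[
\chi(S^2\I_Z\otimes L)=n+1-(r+1)k,\qquad h^0(\I_Z\otimes\omega_Z)=rk,\qquad h^0(S^2\omega_Z)=k.
\]
\end{lemma}

\begin{proof}
The dual of $H^0(\I_Z\otimes\omega_Z)$ is the tangent space $\mathrm{Hom}(\I_Z,\O_Z)$, which gives the second equality. If $r=1$ or $k\leq2$, every $Z$ is a local complete intersection. Then $S^2\I=\I^2$, while $\I/\I^2$ and $\omega$ are locally free of ranks $r$ and $1$ on the universal subscheme, and the rest follows.

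Let $r=2$. Locally on $X\times\H^kX$ there is a free resolution $0\to G_1\to G_0\to\I\to0$, which stays exact on the fibers of $\pi$. The complexes
\[
0\to\wedge^2G_1\to G_1\otimes G_0\to S^2G_0,\qquad
0\to S^2G_1\to G_1\otimes G_0\to\wedge^2G_0
\]
have cokernels $S^2\I$ and $\wedge^2\I$. On the fiber over $Z$ they are exact off $Z$. They have length two, so by the acyclicity lemma they are exact on the whole fiber. Therefore $S^2\I$ and $\wedge^2\I$ are flat. On a fiber, $\omega_Z$ is locally the cokernel of $G_0^*\to G_1^*$. Dualizing the second complex gives, locally,
\[
\mathscr{E}xt^2(\wedge^2\I_Z,\O_X)\cong S^2\omega_Z,
\]
so $S^2\omega_Z$ and $\wedge^2\I_Z$ have the same length. The first and third numbers are thus independent of $Z$, and we compute them at a reduced scheme.
\end{proof}

\begin{defn}\label{bundles}
On $\H^kX$, for $0\leq k\leq\kappa$, put
\[
W_k=\pi_*(S^2\I\otimes L),\qquad U_k=\big(\pi_*(S^2\omega\otimes L^{-1})\big)^*,\qquad
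\N_k=\det(A^e)^{[k]}\otimes\det(A^{d-e})^{[k]}.
\]
\end{defn}

By the two lemmas, $W_k$ and $U_k$ are vector bundles of ranks $n+1-(r+1)k$ and $k$, and their formation commutes with base change. The rank of $W_k$ is positive, as $S^2\I_Z\otimes L$ is globally generated. Note that $\N_k\cong\det L^{[k]}\otimes\det\O_X^{[k]}$.

We now construct the compactification. The use of graphs of matrices in a Grassmannian, with the scaling action, is taken from \cite{Th3}. Spaces of this kind are also studied in \cite{FH}.

For $j\in J$ let $E_j=R_j\oplus R_{d-j}^*$. Pair $E_j$ with $E_{d-j}$ by
\[
\langle(u,\phi),(v,\psi)\rangle=\phi(v)-\psi(u).
\]
An element $\rho\in R_t$ maps $E_j$ to $E_{j+t}$ by $(u,\phi)\mapsto(\rho u,\phi(\rho\,\cdot))$, and this action is self-adjoint. For $p\in V^*$ let $\Lambda_j(p)\subset E_j$ be the graph of the catalecticant map $u\mapsto p(u\,\cdot)$.

\begin{defn}
Let $\M$ be the closure of the image of the embedding
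\[
V^*\hookrightarrow\prod_{j\in J}\mathrm{Gr}(\dim R_j,E_j),\qquad p\mapsto\Lambda(p)=(\Lambda_j(p)).
\]
The {\bf corank} of $\Lambda\in\M$ is $\dim(\Lambda_e\cap R_{d-e}^*)$. Let $S_k$ be the locus of corank $k$, and $\M_{\leq k}$ the open locus of corank at most $k$.
\end{defn}

The closed conditions
\begin{equation}\label{closed}
\Lambda_{d-j}=\Lambda_j^\perp,\qquad R_t\Lambda_j\subseteq\Lambda_{j+t}
\end{equation}
hold on $V^*$, hence on $\M$. The group $V^*\rtimes\C^*$ acts on $\M$: a point $p$ acts on $E_j$ by $(u,\phi)\mapsto(u,\phi+p(u\,\cdot))$, and $t\in\C^*$ by $(u,\phi)\mapsto(u,t\phi)$. Our convention for weights is that $S^bV$, as a space of functions on $V^*$, has weight $b$.

Write $\Lambda^0$ and $\Lambda^\infty$ for the limits of $t\Lambda$ as $t\to0$ and $t\to\infty$. Then $\Lambda_j^0$ is the sum of $\Lambda_j\cap R_{d-j}^*$ and the projection of $\Lambda_j$ to $R_j$. So $\Lambda^0$ has the same corank as $\Lambda$, and it does not change when $\Lambda$ is translated.

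By (\ref{closed}), a fixed point of $\C^*$ has the form
\begin{equation}\label{fixedform}
\Lambda_j=B_j\oplus B_{d-j}^\perp,\qquad B_j\subseteq R_j,\qquad R_1B_j\subseteq B_{j+1}.
\end{equation}
Put $k_j=\codim B_j$. Counting dimensions gives $k_j=k_{d-j}$, and the corank is $k_e$. For $Z\in\H^kX$, let $\Lambda_Z$ be given by $B_j=H^0(\I_Z(jA))$. The next argument is the usual one for catalecticants of small rank (Cf.\ \cite{IK}, \cite{BuB}).

\begin{prop}\label{fixed}
If a fixed point has $k_j\leq\kappa$ for one $j\in J$, then all the $k_j$ are equal. For $k\leq\kappa$, the fixed points of corank $k$ are exactly the $\Lambda_Z$ with $Z\in\H^kX$.
\end{prop}

\begin{proof}
Apply the theorems of Macaulay and Gotzmann \cite[4.2.10, 4.3.3]{BH} to the preimages of the $B_j$ in $S^jR_1$. By the first, $k_j\leq j$ implies $k_{j+1}\leq k_j$. So if some $k_j\leq\kappa\leq s$, then $k_s=k_{d-s}\leq\kappa$, and therefore
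\[
k_s\geq k_{s+1}\geq\cdots\geq k_{d-s}=k_s.
\]
Call the common value $k$. By the second theorem, the preimage of $B_s$ generates, in degrees at least $s$, the ideal of a scheme $Z$ of length $k$. Since $s\geq c$ we have $Z\subset X$. Thus $B_j$ contains $H^0(\I_Z(jA))$, and the two have the same codimension.

Conversely, let $\epsilon_x\in V^*$ be a nonzero vector over $x\in X$. If $Z=\{x_1,\ldots,x_k\}$ is reduced and $p=\sum\epsilon_{x_i}$, then $\Lambda(p)^\infty=\Lambda_Z$. The map $Z\mapsto\Lambda_Z$ is a morphism on the irreducible variety $\H^kX$, so its whole image lies in $\M$.
\end{proof}

\begin{thm}\label{smooth}
The variety $\M_{\leq\kappa}$ is smooth, and its fixed components are $\H^0X,\ldots,\H^\kappa X$. Along $\H^kX$ its cotangent bundle is
\[
W_k\oplus\Omega_{\H^kX}\oplus U_k^*,
\]
with weights $1$, $0$ and $-1$.
\end{thm}

\begin{proof}
Let $\F=\I_Z\oplus(\omega_Z\otimes L^{-1})$. The point $\Lambda=\Lambda_Z$ has $\Lambda_j=H^0(\F(jA))$, compatibly with the action of $R$. A tangent vector to the product of Grassmannians at $\Lambda$ is a collection of maps $\Lambda_j\to E_j/\Lambda_j=\Lambda_{d-j}^*$, that is, of bilinear forms $\beta_j$. If it is tangent to $\M$, then differentiating (\ref{closed}) gives $\beta_j(f,g)=\beta_{d-j}(g,f)$ and (\ref{bal}). By Lemma~\ref{balanced}, the cotangent space of $\M$ at $\Lambda$ is a quotient of
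\[
H^0(S^2\F\otimes L)=H^0(S^2\I_Z\otimes L)\oplus H^0(\I_Z\otimes\omega_Z)\oplus H^0(S^2\omega_Z\otimes L^{-1}).
\]
The summands have weights $1,0,-1$. By Lemma~\ref{lengths} their dimensions add up to $n+1=\dim\M$. So this is the cotangent space, and $\M$ is smooth at $\Lambda_Z$.

The singular locus is closed and invariant, so it contains $\Lambda^0$ whenever it contains $\Lambda$. By Proposition~\ref{fixed} it misses $\M_{\leq\kappa}$. The fixed locus of corank $k$ is then smooth, and the bijective morphism onto it from $\H^kX$ is an isomorphism. The identification of cotangent spaces holds in families, because both sides are locally free quotients of $\Lambda_s\otimes\Lambda_{d-s}$.
\end{proof}

For $k\leq\kappa$, the locus $S_k$ is therefore the Bia{\l}ynicki-Birula cell \cite{BB} of points with $\Lambda^0\in\H^kX$. It is the vector bundle $\mathrm{Spec}\,S^\bullet W_k$, of codimension $k$. In particular $S_0=V^*$.

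Let $\L=\det\Lambda_e^*$, and let $\theta\in H^0(\L)$ be the determinant of the projection $\Lambda_e\to R_e$. The bundle $\L$ is globally generated and big. Linearize it so that $\theta$ has weight zero. The Pl\"ucker coordinates are $\theta$ times the minors of the middle catalecticant, so $\L$ has weight $k$ at every fixed point of corank $k$. Its restriction to $\H^kX$ is $\N_k$. A subscript $b$ will denote the part of weight $b$.

\begin{prop}\label{sections}
Let $b\geq a\geq0$ and $m=b-a$. Then
\[
H^0(\M_{\leq\kappa},\L^m)_b=H^0(\P^n,\I_X^a(b)).
\]
Furthermore, $K_{\M_{\leq\kappa}}\otimes\L^{r+2}$ has a nowhere vanishing section of weight $n+1$.
\end{prop}

\begin{proof}
The zero locus $D$ of $\theta$ in $\M_{\leq\kappa}$ has pure codimension one, so it is the closure of $S_1$ and is irreducible. The catalecticant of $\epsilon_x$ has rank one. Its Pl\"ucker coordinates therefore show that the curve $t\mapsto\Lambda(p+t\epsilon_x)$ has $\L$-degree one. On this curve $\theta$ has a simple zero, at the point $p\cdot\Lambda_x\in S_1$ given by $t=\infty$. Hence $\theta$ vanishes simply along $D$.

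The orbit $V^*\cdot\Lambda_x$ has dimension $h^0(\I_x^2\otimes L)=n-r$, by Lemma~\ref{balanced}. These orbits lie in distinct fibers of $S_1\to X$, so their union is dense in $D$. It follows that the order of the pole of $f\in S^bV$ along $D$ is
\[
\max_{p,x}\ \deg_t f(p+t\epsilon_x)=b-\min_x\mathrm{mult}_xf.
\]
Thus $\theta^mf$ is regular exactly when $f$ has multiplicity at least $a$ along the smooth variety $X$. This is the first claim.

A translation invariant volume form $\Omega$ on $V^*$ has weight $n+1$, and $\theta^\iota\Omega$ vanishes nowhere and has no poles for a suitable integer $\iota$. Comparing weights along $\H^1X$ gives $n+1=(n-r)-1+\iota$, so $\iota=r+2$.
\end{proof}

\section{Results on Products of Linear Systems}\label{secproducts}

We turn to the fixed points of arbitrary corank. For a fixed point $\Lambda$ as in (\ref{fixedform}), put
\[
\delta(\Lambda)=\codim\,(B_e\cdot B_{d-e}\subseteq V).
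\]
We need to bound $\delta(\Lambda)$ linearly in the corank, with constants independent of $d$. In arbitrary dimension any constant will do.

\begin{prop}\label{linear}
There is a constant $C_1=C_1(X,A)$ such that, for $d\gg0$, every fixed point of corank $k$ has $\delta(\Lambda)\leq C_1k$.
\end{prop}

\begin{proof}
First let $P=\C[x_0,\ldots,x_r]$, and let $j+j'=t$ with $j,j'\geq t/3$. Let $T\subseteq P_t^*$ be a subspace all of whose elements have rank at most $\rho$ as bilinear forms on $P_j\times P_{j'}$. We claim that $\dim T\leq3^r\rho$.

The condition on $T$ is closed and $GL_{r+1}$-invariant, so we may take $T$ to be Borel-fixed. After setting $x_0=1$, it is then spanned by the duals of the monomials $x^\alpha$, $\alpha\in\Delta$, where the set $\Delta\subset\mathbb N^r$ is closed under decreasing coordinates. The set $\Delta'=\{\alpha:3\alpha\in\Delta\}$ has at least $3^{-r}\dim T$ elements, each of degree at most $t/3$. Define $\phi\in T$ by $\phi(x^\alpha)=\tau^{\|\alpha\|^2}$ for $\alpha\in\Delta$, using the Euclidean norm. In the determinant of $(\phi(x^{\alpha+\alpha'}))_{\alpha,\alpha'\in\Delta'}$, the diagonal term is nonzero and has strictly larger degree in $\tau$ than any other. Taking $\tau$ general gives $\rho\geq|\Delta'|$, as claimed.

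Now choose a Noether normalization $P\subseteq R$ by linear forms, and homogeneous generators $g_1,\ldots,g_\nu$ of $R$ over $P$. A functional $\phi\in V^*$ killing $B_eB_{d-e}$ has rank at most $2k$ on $R_e\times R_{d-e}$. It is determined by the functionals $\phi(g_i\,\cdot)$ on $P_{d-\deg g_i}$, and each of these has rank at most $2k$ on $P_{e-\deg g_i}\times P_{d-e}$. For $d\gg0$ the claim applies, and gives $\delta(\Lambda)\leq2\nu3^rk$.
\end{proof}

For surfaces we need a constant close to $4=r+2$. We get it by restriction to a curve.

\begin{lemma}\label{curve}
Let $C$ be a smooth curve of genus $g$ and let $\varepsilon>0$. Let $B,B'$ be line bundles whose degrees are large in terms of $g$ and $\varepsilon$. If $T\subseteq H^0(B)$ and $T'\subseteq H^0(B')$ are nonzero subspaces whose codimensions add up to $\rho$, then $TT'$ has codimension at most $(1+\varepsilon)\rho$ in $H^0(B\otimes B')$.
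\end{lemma}

\begin{proof}
Let $N=(TT')^\perp$. Hopf's lemma gives $\dim TT'\geq\dim T+\dim T'-1$, so $\dim N\leq\rho+g$. We may therefore assume $\rho<g/\varepsilon$. We may also assume $\rho>0$, since multiplication of complete linear systems of large degree is onto.

Each element of $N$ has rank at most $\rho$ on $H^0(B)\times H^0(B')$. By a theorem of Ravi \cite{Ra}, for degrees large in terms of $g$ and $\rho$ such a functional lies in the span $\langle Z\rangle$ of an effective divisor of degree $\rho$. Applying this to a basis, we find $N\subseteq\langle Z_0\rangle$ with $\deg Z_0\leq\rho(\rho+g)$. Divisors of bounded degree impose independent conditions on $B\otimes B'$, so $\langle Z\rangle\cap\langle Z_0\rangle=\langle Z\cap Z_0\rangle$. Thus $N$ is covered by the spans of the finitely many subdivisors of $Z_0$ of degree at most $\rho$. It lies in one of them, and $\dim N\leq\rho$.
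\end{proof}

\begin{prop}\label{four}
Let $r=2$ and $\eta>0$. There is a constant $C_2=C_2(X,A,\eta)$ such that, for $d\gg0$, every fixed point of corank $k$ has
\[
\delta(\Lambda)\leq(4+\eta)k+C_2.
\]
\end{prop}

\begin{proof}
Let $\varepsilon=\eta/8$. Let $C\in|A|$ be a smooth curve, of genus $g$ and with equation $\sigma$. Put $w_j=jA^2+(1-g)/2$. Fix $j_0\geq c$ so large that the following hold for $j,j'\geq j_0$:
\begin{enumerate}
\item $h^0(C,A^{j+j'})=w_j+w_{j'}$;
\item Lemma~\ref{curve} applies to $A^j|_C$ and $A^{j'}|_C$;
\item $4w_j+A^2\leq4(1+\varepsilon)h^0(C,A^j)$.
\end{enumerate}
The restriction $R_j\to H^0(C,A^j)$ is onto for $j\geq j_0$. Writing each integer between $2j_0$ and $2e$ as $j+j$ or $j+(j+1)$, we get
\begin{equation}\label{whole}
\dim R_{2e}=\dim R_{2j_0-1}+4\sum_{j=j_0}^ew_j-w_{j_0}-w_e.
\end{equation}

For a subspace $T\subseteq R_t$ and $0\leq j\leq t$, put
\[
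T[j]=\{f|_C:\ f\in R_j,\ \sigma^{t-j}f\in T\}.
\]
Then $\dim T=\sum_j\dim T[j]$. Let $B=B_e$, and note that $B[j]B[j']\subseteq B^2[j+j']$. For $j_0\leq j\leq e$ let $\rho_j$ be the codimension of $B[j]$ in $H^0(C,A^j)$, so that $\sum\rho_j\leq k$. Let $j_1<\cdots<j_u$ be the indices in this range with $B[j]\neq0$, and let $I$ be the set of the others.

Assume $u>0$. The $2u-1$ sums $j_i+j_i$ and $j_i+j_{i+1}$ are distinct. Applying Lemma~\ref{curve} to the corresponding products gives
\[
\dim B^2\geq4\sum_{i=1}^uw_{j_i}-w_{j_1}-w_{j_u}-4(1+\varepsilon)\sum_{i=1}^u\rho_{j_i}.
\]
Subtract this from (\ref{whole}), and use $w_{j_u}\leq w_e$ and $w_{j_1}-w_{j_0}\leq|I|A^2$:
\[
\codim B^2\leq\dim R_{2j_0-1}+\sum_{j\in I}(4w_j+A^2)+4(1+\varepsilon)\sum_{i=1}^u\rho_{j_i}.
\]
This inequality also holds for $u=0$, directly from (\ref{whole}). Since $\rho_j=h^0(C,A^j)$ for $j\in I$, condition 3 yields
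\[
\codim B^2\leq\dim R_{2j_0-1}+(4+\eta/2)k.
\]
This finishes the proof when $d=2e$.

If $d=2e+1$, then $B_eB_{d-e}\supseteq R_1B^2$. For a space $T$ of forms of degree $t$ in $\nu$ variables, the product of $T$ with the linear forms has codimension at most $\frac{t+\nu}{t+1}\codim T$. To see this, pass to initial monomials and count pairs $x^\alpha$, $x^\alpha/x_i$ of standard monomials with weight $\alpha_i$. We apply this to the preimage of $B^2$ in $S^{2e}R_1$. The factor tends to $1$ as $d$ grows, and the result follows.
\end{proof}

\section{Vanishing and Wall Crossing}\label{secvanishing}

\subsection{Work of Thaddeus and Teleman}

Thaddeus' argument for curves has three steps. The sections of a line bundle are unchanged by the flips; on a suitable flipped space the higher cohomology vanishes; and the Euler characteristic changes at each wall by a term computed on a symmetric product of the curve. We perform the same steps on $\M$, where each wall appears as a local cohomology group. These groups are described by Teleman \cite[(2.1), (2.5)]{Te}. For $\C^*$ his description is the following.

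\begin{lemma}\label{local}
Let $Y$ be a smooth quasi-projective variety with a $\C^*$-action, and $\G$ a linearized line bundle. Let $F$ be a projective fixed component whose cell $S=\{y:\lim_{t\to0}ty\in F\}$ is closed. Let $\Omega^+$ and $\Omega^-$ be the parts of $\Omega_Y|_F$ of positive and negative weight, and put $N=(\Omega^-)^*$. Then there is a spectral sequence converging to $H^i_S(Y,\G)_b$ from the groups
\[
H^{i-\rk N}\big(F,\ \G\otimes\det N\otimes S^\bullet N\otimes S^\bullet\Omega^+\big)_b.
\]
In particular, $H^*_S(Y,\G)_b=0$ if $b$ is less than the weight of $\G|_F\otimes\det N$. \qed
\end{lemma}

Teleman notes that a twist by $K_Y$ cancels the factor $\det N$, and that group orbits account for some of the remaining weights \cite[2.6, 2.10]{Te}. We use the same device, with the orbits of the translation group.

\subsection{The Vanishing Theorem}

\begin{thm}\label{vanish}
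Assume Hypothesis~\ref{hyp}, and let $m\geq0$. Suppose that every fixed point $\Lambda\in\M$ of corank $k>\kappa$ satisfies
\[
b<(m+r+2)k-\delta(\Lambda).
\]
Then $H^i(\M_{\leq\kappa},\L^m)_b=0$ for $i>0$.
\end{thm}

\begin{proof}
Let $\mu:Y\to\M$ be a projective resolution of singularities which is equivariant for $V^*\rtimes\C^*$ and is an isomorphism over the smooth locus \cite[3.9.1, 3.36]{Ko}. Put
\[
\G=K_Y\otimes\mu^*\L^{m+r+2},
\]
and lower all weights of its linearization by $n+1$. By Proposition~\ref{sections}, $\G$ restricts to $\L^m$ on $\M_{\leq\kappa}\subseteq Y$, with its linearization. Since $\mu^*\L$ is big and nef, Kawamata--Viehweg vanishing gives $H^i(Y,\G)=0$ for $i>0$.

Corank is preserved by the limit $t\to0$. So the closed set $Y\setminus\M_{\leq\kappa}$ is the union of the cells of those fixed components $F\subset Y$ whose corank $k$ exceeds $\kappa$. As $Y$ is projective, these cells can be removed one at a time, each being closed in what remains \cite{BB}. It is enough to show that their local cohomology vanishes in weight $b$.

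Let $w^+$ be the sum of the positive weights on $\Omega_Y|_F$. The weight of $\G|_F\otimes\det N$ is
\[
(m+r+2)k+w^+-(n+1).
\]
Take $y\in F$ and let $\Lambda=\mu(y)$. The orbit map $V^*\to Y$, $p\mapsto p\cdot y$, is $\C^*$-equivariant. Its codifferential $\Omega_{Y,y}\to V$ has target of weight one, so its rank is at most $w^+$. Now compose the orbit map with the projection to $\mathrm{Gr}(\dim R_e,E_e)$. The differential of the composition sends $p$ to the form $p(uv)$ on $B_e\times B_{d-e}$, and so has rank $n+1-\delta(\Lambda)$. Hence $w^+\geq n+1-\delta(\Lambda)$.

The weight displayed above is therefore at least $(m+r+2)k-\delta(\Lambda)$, which is greater than $b$. Lemma~\ref{local} completes the proof.
\end{proof}

\begin{cor}\label{ranges}
Let $b>a\geq0$ and $m=b-a$. For $d\gg0$, the conclusion of Theorem~\ref{vanish} holds in each of the following cases:
\begin{enumerate}
\item $r=2$, $\kappa=s$ and $b\leq\gamma dm$, where $0<\gamma<1/2$ is fixed;
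\item $r$ is arbitrary, $\kappa=2$ and $b\leq3(m-C_1)$.
\end{enumerate}
\end{cor}

\begin{proof}
In the first case choose $\eta>0$ with $(1-\eta)/2>\gamma$, and take $C_2\geq0$. Since $m\geq1$, Proposition~\ref{four} gives, for $k>s$,
\[
(m+4)k-\delta(\Lambda)\geq(m-\eta)k-C_2\geq m\big((1-\eta)s-C_2\big).
\]
The last expression exceeds $\gamma dm$ for $d\gg0$, because $s/d\to1/2$. In the second case $m>C_1$, and Proposition~\ref{linear} gives $(m+r+2)k-\delta(\Lambda)>3(m-C_1)$ for $k\geq3$.
\end{proof}

\subsection{The Flipped Spaces}

We now take $r=2$ and $\kappa=s$, or $r$ arbitrary and $\kappa=2$. Assume $d\gg0$, so that each $W_k$ has rank at least two.

The ample bundle $\bigotimes_{j\in J}\det\Lambda_j^*$ has weight $\sum k_j$ at a fixed point. By Proposition~\ref{fixed} this is $k|J|$ on $\H^kX$, and at least $(\kappa+1)|J|$ at the other fixed points. For $0\leq k\leq\kappa$, shift the linearization by $(k+\frac12)|J|$. The semistable locus is then
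\[
Y_k=\{\Lambda:\ \mathrm{corank}\,\Lambda^0\leq k<\mathrm{corank}\,\Lambda^\infty\}\subseteq\M_{\leq k}.
\]
By Theorem~\ref{smooth}, $\C^*$ acts freely on $Y_k$. So $M_k=Y_k/\C^*$ is a smooth projective variety, and $M_0=\P^n$.

Let $T_k=\{\Lambda:\Lambda^\infty\in\H^kX\}=\mathrm{Spec}\,S^\bullet U_k^*$. One passes from $Y_{k-1}$ to $Y_k$ by removing $T_k\setminus\H^kX$ and inserting $S_k\setminus\H^kX$. Since the weights are $\pm1$, the blow up of $M_{k-1}$ along $\P(U_k^*)$ is also the blow up of $M_k$ along $\P(W_k)$ \cite[\S1]{Th2}.

The irreducible variety $\P(U_k^*)$ has dimension $rk+k-1$. It contains the classes of the points $\sum_{i=1}^k\epsilon_{x_i}$ with distinct $x_i$, and these form a family of the same dimension. It is therefore the transform of the variety of $k$-secant $(k-1)$-planes. In particular $M_1$ is the blow up of $\P^n$ along $X$, and $M_2$ is the flip of \cite{V1}. The spaces $M_1,\ldots,M_\kappa$ are isomorphic in codimension one.

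Write $H$ and $E$ for the hyperplane and exceptional classes on $M_k$, $k\geq1$. The section $\theta$ cuts out $E$, and $\theta$ times a general linear form cuts out $H$. So the weight $b$ part of $\L^m$ descends to $\O(bH-aE)$, where $a=b-m$.

\begin{lemma}\label{descent}
If $1\leq k\leq\kappa$ and $km\leq b\leq(k+1)m$, then for all $i$
\[
H^i(M_k,\O(bH-aE))=H^i(\M_{\leq\kappa},\L^m)_b.
\]
If $1\leq k<\kappa$, every nef line bundle on $M_k$ satisfies these inequalities.
\end{lemma}

\begin{proof}
The left side is $H^i(Y_k,\L^m)_b$. We obtain $Y_k$ from $\M_{\leq\kappa}$ by removing $S_\kappa,\ldots,S_{k+1}$ and then $T_0,\ldots,T_k$, each closed in what remains. By Lemma~\ref{local}, the weights of local cohomology along $S_j$ are at least $j(m+1)>b$. By the same lemma for the inverse action, those along $T_j$ are at most $jm-\rk W_j<b$. This proves the first claim.

For the second, $bH-aE$ has degree $b-km$ on a line in a fiber of $\P(W_k)$. It has degree $(k+1)m-b$ on a line in a fiber of $\P(U_{k+1}^*)$.
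\end{proof}

\subsection{The Formula}

For $b>a\geq0$ and $m=b-a$, define
\[
N_k=\chi\Big(\H^kX,\ \N_k^{\,m}\otimes\det U_k\otimes S^{\,b-k(m+1)}(U_k\oplus W_k)\Big),
\]
with $N_k=0$ whenever $k(m+1)>b$. Apply Lemma~\ref{local} to the strata $S_0,\ldots,S_\kappa$. Along $\H^kX$ we have $N=U_k$ and $\Omega^+=W_k$, both of weight one, while $\L^m=\N_k^{\,m}$ has weight $km$. Therefore
\begin{equation}\label{euler}
\sum_i(-1)^i\dim H^i(\M_{\leq\kappa},\L^m)_b=\sum_{k=0}^\kappa(-1)^kN_k.
\end{equation}
We can now state the main result.

\begin{thm}\label{main}
Let $X$ be a smooth projective surface, $A$ a very ample line bundle, and $0<\gamma<1/2$. There is $d_0=d_0(X,A,\gamma)$ such that the following hold for the embedding $X\subset\P^n$ by $A^d$, whenever $d\geq d_0$.
\begin{enumerate}
\item For all integers $b>a\geq0$ with $b\leq\gamma d(b-a)$,
\[
h^0(\P^n,\I_X^a(b))=\sum_{k\geq0}(-1)^kN_k.
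\]
\item For $1\leq k\leq\gamma d-1$ and every nef line bundle $\G$ on $M_k$, we have $H^i(M_k,\G)=0$ for $i>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\kappa=s$, which exceeds $\gamma d$ for $d\gg0$. In the first statement $N_k=0$ for $k>\kappa$, so it follows from (\ref{euler}), Corollary~\ref{ranges} and Proposition~\ref{sections}.

For the second, write $\G=\O(bH-aE)$. By Lemma~\ref{descent}, $km\leq b\leq(k+1)m$, so $m\geq0$. If $m=0$, then $\G$ is the trivial bundle on a smooth rational variety. Otherwise $a\geq0$ and $b\leq\gamma dm$, and Lemma~\ref{descent} and Corollary~\ref{ranges} apply.
\end{proof}

The same proof, with $\kappa=2$ and $C=3C_1$, gives:

\begin{thm}\label{anydim}
Let $X$ be a smooth projective variety of any dimension and $A$ a very ample line bundle. There is a constant $C=C(X,A)$ such that, for $d\gg0$ and all $b>a\geq0$ with $2b\geq3a+C$,
\[
h^0(\P^n,\I_X^a(b))=N_0-N_1+N_2.
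\]
If moreover $b\leq2a$, then $H^i(M_2,\O(bH-aE))=0$ for $i>0$. \qed
\end{thm}

The first two terms of the formula are the Riemann--Roch count on $\P^n$. The remaining terms measure its failure:

\begin{cor}\label{hone}
In the situation of Theorem~\ref{main}(1) or of Theorem~\ref{anydim}, assume that $(r+1)a\leq d(b-a)$. Then $H^i(\P^n,\I_X^a(b))=0$ for $i\geq2$, and
\[
h^1(\P^n,\I_X^a(b))=N_2-N_3+N_4-\cdots.
\]
\end{cor}

\begin{proof}
We have $\N_1=U_1=L$ and $W_1=N^*_{X/\P^n}\otimes L$. The sheaf $(\O_{\P^n}/\I_X^a)(b)$ has a filtration with quotients $S^jW_1\otimes L^{b-j}$ for $0\leq j<a$. Its Euler characteristic is $N_1$, so $\chi(\I_X^a(b))=N_0-N_1$. It remains to show that these quotients have no higher cohomology.

Let $Y$ be the fiber product over $X$ of $j$ copies of $\mathrm{Bl}_\Delta(X\times X)$. It is smooth, with exceptional divisors $\Delta_1,\ldots,\Delta_j$. Use subscripts $0,\ldots,j$ for pullbacks under the projections to $X$. By the K\"unneth formula, $W_1^{\otimes j}\otimes L^{b-j}$ has the same cohomology as the divisor
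\[
D=(b-j)dA_0+\sum_{i=1}^j(dA_i-2\Delta_i).
\]
Now
\[
D-K_Y=(r+1)\sum_{i=1}^j(A_0+A_i-\Delta_i)+(tA-K_X)_0+\sum_{i=1}^j\big((d-r-1)A-K_X\big)_i,
\]
where $t=(b-j)d-(r+1)j\geq d$. Each $A_0+A_i-\Delta_i$ is nef, since $A$ is very ample. So $D-K_Y$ is big and nef for $d\gg0$, and Kawamata--Viehweg vanishing applies. Finally, $S^jW_1$ is a direct summand of $W_1^{\otimes j}$.
\end{proof}

\begin{ex}
Let $X$ be a surface and $d\gg0$. If $b>a$ and $b\geq2a-1$, then $N_k=0$ for $k\geq2$, so $\I_X^a(b)$ has no higher cohomology. This is the range reached in \cite{V1} for large $a$.

Now let $b=2a-2$ with $a\geq3$. Only $N_2$ contributes to $h^1$. Write $\det\O_X^{[2]}=\O(-\xi)$, and let $L_{(2)}$ be the line bundle on $\H^2X$ induced by $L\boxtimes L$. The universal subscheme is a double cover with $\omega=\pi^*\O(\xi)$, so $\N_2=L_{(2)}(-2\xi)$ and $\det U_2=L_{(2)}(-3\xi)$. Hence
\[
h^1(\P^n,\I_X^a(2a-2))=\chi\big(\H^2X,\ L_{(2)}^{a-1}(-(2a-1)\xi)\big).
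\]
The bundles $A_{(2)}$ and $A_{(2)}(-\xi)$ are globally generated. So for $d\gg0$ the bundle on the right is globally generated, and by Kawamata--Viehweg vanishing it has no higher cohomology. The number is therefore positive, and the bound $b\geq2a-1$ is sharp for every $a\geq3$.
\end{ex}

We have not made $d_0$ explicit, and we have not evaluated the higher $N_k$ in closed form as Thaddeus does for curves. The restriction $\gamma<1/2$ comes from Proposition~\ref{fixed}, since Gotzmann's theorem identifies the fixed points only up to corank about $d/2$. The estimates of Section~\ref{secproducts} hold in every corank. For surfaces, what is missing in a larger range is a description of $\M$ along the further fixed loci.

\end{document}
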